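\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Connectivity Threshold\\ of the $k$-out Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q^n(k)$ be the random subgraph of the $n$-cube in which every vertex selects $k$ of its incident edges, and let $k_0=\log_2n-2\log_2\log_2n$. Anastos proved that w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} $Q^n(k)$ is disconnected for $k\le\lfloor k_0\rfloor$ and $k$-connected for $k\ge\lceil k_0\rceil+1$. We give a short, self-contained proof. The $k$-connectivity follows from one first moment bound and one round of sprinkling, and we obtain it already for $k\ge k_0+\epsilon$, where $\epsilon>0$ is any constant. We also give short proofs of his results that w.h.p.\@ $Q^n(1)$ has no giant component, while one component of $Q^n(2)$ covers all but $o(2^n)$ vertices.
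\end{abstract}

\section{Introduction}

The $n$-cube $Q^n$ has vertex set $V=\{0,1\}^n$, and its edges join the pairs of vectors at Hamming distance one. For $1\le k\le n-1$, let each vertex \emph{choose} $k$ of its $n$ neighbors, uniformly at random and independently of the other vertices. Joining every vertex to its choices produces the \emph{$k$-out hypercube} $Q^n(k)$. We are interested in the values of $k$ for which this graph is connected, or even \emph{$k$-connected}. The latter means that it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them.

When the edges of $Q^n$ are instead kept independently with probability $p$, the connectivity threshold is $p=1/2$, by work of Burtin \cite{Bu} and of Erd\H{o}s and Spencer \cite{ES}. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed by sprinkling that a giant component appears much earlier, around $p=1/n$. In the associated random graph process, Bollob\'as \cite{Bo} and Bollob\'as, Kohayakawa and {\L}uczak \cite{BKL} proved that for fixed $\ell$ the last obstacle to $\ell$-connectivity is w.h.p.\@ a vertex of degree below $\ell$. Diskin and Krivelevich \cite{DK} gave a short proof for $\ell=1$, and Diskin and Geisler \cite{DG} extended the result to a wide class of regular graphs.

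The $k$-out model has no vertices of degree below $k$. For fixed $k\ge2$ it is w.h.p.\@ $k$-connected when the host graph is complete (Fenner and Frieze \cite{FF}), and also when the host has $N$ vertices and minimum degree at least $(1/2+\epsilon)N$ (Frieze and Johansson \cite{FJ}). For an arbitrary host on $N$ vertices and $k\ge 2$, Chen and Chen \cite{CC} recently proved that in expectation $O(N/k)$ host edges run between different components, as conjectured by Holm, King, Thorup, Zamir and Zwick \cite{HKTZZ}. That bound does not decide connectivity. For the cube the question was answered by Anastos \cite{An}, whose three theorems we reprove in the following form.

\begin{thm}\label{first}
W.h.p.\@ every component of $Q^n(1)$ has at most $n^32^{n/2}=o(2^n)$ vertices.
\end{thm}

\begin{thm}\label{second}
W.h.p.\@ one component of $Q^n(2)$ contains all but at most $2^n/\sqrt n$ vertices. In particular it is the only giant component.
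\end{thm}

\begin{thm}\label{third}
Fix $\epsilon>0$ and put $k_0=\log_2n-2\log_2\log_2n$. For $1\le k\le n-1$, w.h.p.
\begin{enumerate}
\item $Q^n(k)$ is disconnected if $k\le k_0$;
\item $Q^n(k)$ is $k$-connected if $k\ge k_0+\epsilon$.
\end{enumerate}
\end{thm}

The main theorem of \cite{An} is the case $\epsilon=1$ of Theorem \ref{third}. Its proof there, the only earlier one we know of, exposes the graph in three rounds. First every vertex makes $k-1$ choices. Then the vertices of the small sets that can still be cut off make their last choice, and finally the other vertices do. This requires two lemmas on the intermediate graph, a third lemma bounding the number of vertices used in the second round, and a union bound over eight classes of large sets.

Our main observation is that the small sets never have to be repaired. We exclude them directly in $Q^n(k)$, by a first moment bound. Large sets are excluded by sprinkling the last choices onto $Q^n(k-1)$. Here a product formula handles all sizes at once, and shows that each small component of $Q^n(k-1)$ costs only a constant factor. It therefore suffices to count these components, which the same first moment bound does. So the adaptive round, the analysis of the intermediate graph and the size classes all disappear. In part 1, independence replaces the second moment calculation. In Theorem \ref{second}, one union bound replaces the cycle counts, the concentration and random walk estimates, and one of the two sprinkling rounds.

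Several ideas are taken from \cite{An}: isolated subcubes as the obstruction, holding back the last choice, the use of isoperimetry and the AM--GM inequality on small sets, and the half-way graph $Q^n(1.5)$. Our proof of Theorem \ref{first} is a condensed form of the pair count given there. The general plan of a union bound for small sets and sprinkling for large ones is standard, and \cite{DK} is a close model for it.

Section 2 contains the common tools. Theorems \ref{first} and \ref{second} are proved in Sections 3 and 4. The two parts of Theorem \ref{third} are proved in Sections 5 and 6, which do not depend on Sections 3 and 4. Section 7 has some closing comments.

\section{Notation and Preliminaries}

\begin{notn}
Logarithms are to base $2$, and $n$ is large. All $o(1)$ terms are uniform in everything except the constants declared to be fixed. For $v\in V$ and $T\subseteq V$, let $d(v,T)$ be the number of neighbors of $v$ in $T$, taken in $Q^n$. A set is \emph{connected} if it induces a connected subgraph of $Q^n$. A component of a graph is \emph{small} if it has fewer than $2n^2$ vertices.
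\end{notn}

We let each vertex make its choices one after another, so that $Q^n(k-1)\subseteq Q^n(k)$. The first two lemmas are classical, the first being a form of Harper's inequality \cite{Ha}. We include their usual proofs.

\begin{lem}\label{iso}
Every set $T\subseteq V$ of size $t\ge1$ satisfies $\sum_{v\in T}d(v,T)\le t\log t$. Hence, if $t\le2^{n-1}$, at least $nt-t\log t\ge t$ edges of $Q^n$ leave $T$.
\end{lem}

\begin{proof}
Use induction on $t$, the case $t=1$ being trivial. Split $T$ along a coordinate into parts of sizes $xt$ and $(1-x)t$, with $0<x\le1/2$. The edges between the parts form a matching, so the sum is at most
\[
xt\log(xt)+(1-x)t\log((1-x)t)+2xt=t\log t-t\,(h(x)-2x),
\]
where $h$ is the binary entropy function. By concavity, $h(x)\ge2x$ on $[0,1/2]$.
\end{proof}

\begin{lem}\label{count}
There are at most $2^n(4n)^{t-1}$ connected sets of size $t$.
\end{lem}

\begin{proof}
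Traverse a spanning tree of the set depth first. The walk is determined by its starting vertex, by which of its $2(t-1)$ steps go forward, and by the coordinates flipped in the $t-1$ forward steps.
\end{proof}

If $v$ makes $j$ choices, then
\begin{equation}\label{inside}
\P(\text{all choices of $v$ lie in }T)=\binom{d(v,T)}{j}\Big/\binom nj\le\Big(\frac{d(v,T)}n\Big)^j .
\end{equation}
Also, Lemma \ref{iso} and the AM--GM inequality give, for $S\subseteq T$ of sizes $1\le s\le t$,
\begin{equation}\label{amgm}
\prod_{v\in S}d(v,T)\le\Big(\frac{t\log t}{s}\Big)^{s}.
\end{equation}

The next lemma is our sprinkling step.

\begin{lem}\label{sprinkle}
Let $H$ be a fixed spanning subgraph of $Q^n$, and let $U\subseteq V$ contain an endpoint of every edge of $Q^n$. Form $G$ from $H$ by letting each $v\in U$ independently add one edge, uniform in a set of edges at $v$ that includes all those missing from $H$. Let $L\subseteq V$ and $M>0$, and suppose that $H-L$ has $r$ small components. Then the probability that some union of components of $G-L$ has size in $[M,2^{n-1}]$ is at most
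\[
\exp\Big(|L|+r+1-\frac M{2n}\Big).
\]
\end{lem}

\begin{proof}
Such a set is also a union of components of $H-L$. Fix a union $S$ of components of $H-L$ with $M\le|S|\le2^{n-1}$. By Lemma \ref{iso}, at least $|S|-n|L|$ edges of $Q^n$ join $S$ to $V\setminus(S\cup L)$, and none of them is in $H$. Assign each of these edges to an endpoint in $U$. A vertex that is assigned $a$ edges adds none of them with probability at most $1-a/n\le e^{-a/n}$. So $S$ is a union of components of $G-L$ with probability at most
\[
e^{|L|-|S|/n}\le e^{|L|-M/(2n)}\,e^{-|S|/(2n)}.
\]
Now sum the last factor over \emph{all} unions $S$ of components $C$ of $H-L$:
\[
\sum_Se^{-|S|/(2n)}=\prod_C\big(1+e^{-|C|/(2n)}\big)\le\exp\Big(\sum_Ce^{-|C|/(2n)}\Big)\le\exp\big(r+2^ne^{-n}\big).
\]
Since $2^ne^{-n}\le1$, the lemma follows.
\end{proof}

\section{The Components of $Q^n(1)$}

\begin{proof}[Proof of Theorem \ref{first}]
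Let $f(v)$ be the choice of $v$, and call $O(v)=\{v,f(v),f^2(v),\dots\}$ the orbit of $v$. Having intersecting orbits is an equivalence relation that holds across every edge of $Q^n(1)$. So it holds for any two vertices of the same component.

Revealed step by step, an orbit is a simple random walk until it repeats a vertex. Each step after the first backtracks with probability $1/n$, so
\[
\P\big(|O(v)|>n^2\big)\le(1-1/n)^{n^2-1}\le2^{-n}.
\]
Take $u,v\in V$ independently and uniformly, and reveal $O(u)$. The orbit of $v$ is then a simple random walk until it repeats a vertex or enters $O(u)$, and each position of this walk is uniform on $V$. Thus the probability that the two orbits meet and both have size at most $n^2$ is at most $n^42^{-n}$.

Let $Z$ be the size of a largest component. We have shown that
\[
4^{-n}\,\E Z^2\le\P(u,v\text{ lie in the same component})\le(n^4+2)2^{-n},
\]
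and Markov's inequality gives $\P(Z>n^32^{n/2})=O(n^{-2})$.
\end{proof}

\section{The Giant Component of $Q^n(2)$}

Call a vertex even or odd according to the sum of its coordinates. As in \cite{An}, let $Q^n(1.5)$ be the graph in which even vertices have made two choices and odd vertices one.

\begin{lem}\label{half}
The expected number of small components of $Q^n(1.5)$ is $O(2^nn^{-2}\log^6n)$.
\end{lem}

\begin{proof}
Call a nonempty set \emph{closed} if it contains all choices of its vertices. Every component is closed, so it contains a minimal closed set $T$. By minimality, $T$ is connected and each of its vertices is chosen by some vertex of $T$. Suppose that $T$ has $t$ vertices, $a$ of them even. The odd ones are chosen by the even ones, so $t-a\le2a$, that is, $a\ge t/3$. Also $t\ge3$, since $T$ contains an even vertex and its two choices.

By \eqref{inside} and \eqref{amgm}, a given set $T$ with these parameters is closed with probability at most
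\[
n^{-t-a}\prod_{v\in T}d(v,T)^2\le n^{-4t/3}(\log t)^{2t}.
\]
By Lemma \ref{count}, the expected number of small components is therefore at most
\[
\frac{2^n}n\sum_{t\ge3}\bigg(\frac{4\log^2(2n^2)}{n^{1/3}}\bigg)^t=O\Big(\frac{2^n\log^6n}{n^2}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Put $M=2^n/\sqrt n$. By Lemma \ref{half} and Markov's inequality, w.h.p.\@ $H=Q^n(1.5)$ has at most $M/(4n)$ small components. Condition on the choices giving such an $H$, and let the odd vertices make their second choice. Apply Lemma \ref{sprinkle} with $U$ the set of odd vertices and $L=\emptyset$. It shows that w.h.p.\@ no union of components of $Q^n(2)$ has size in $[M,2^{n-1}]$.

If all components had size below $M$, collecting them one by one would give a union of size in $[M,2M]$, which is excluded. So some component has size at least $M$, and hence more than $2^{n-1}$. Its complement is a union of components of size below $2^{n-1}$, and hence below $M$.
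\end{proof}

\section{Connectivity of $Q^n(k)$: the Lower Bound}

\begin{proof}[Proof of Theorem \ref{third}, part 1]
Let $k\le k_0$. Choose greedily a set $Y\subseteq\{0,1\}^{n-k}$ with pairwise distances at least $3$ and $|Y|\ge2^{n-k}/n^2\ge2^n/n^3$. For $y\in Y$ consider the subcube $C_y=\{0,1\}^k\times\{y\}$. It is a component of $Q^n(k)$ if each of its $2^k$ vertices chooses its $k$ neighbors in $C_y$, and none of the $(n-k)2^k$ vertices at distance one from $C_y$ chooses its unique neighbor there. As $(1-k/n)^{n-k}\ge e^{-k}$, this has probability
\[
p=\bigg[\binom nk^{-1}\Big(1-\frac kn\Big)^{n-k}\bigg]^{2^k}\ge(en)^{-k2^k}.
\]
Moreover,
\[
k2^k\log(en)\le\frac n{\log^2n}(\log n-2\log\log n)(\log n+2)\le n-\frac n{\log n}.
\]
For different $y\in Y$ these events depend on the choices of disjoint sets of vertices, so they are independent. Hence
\[
\P\big(Q^n(k)\text{ is connected}\big)\le e^{-p|Y|}\le\exp\big(-2^{n/\log n}/n^3\big)=o(1).\qedhere
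\]
\end{proof}

\section{$k$-Connectivity of $Q^n(k)$}

We will count the following objects for both $j=k$ and $j=k-1$. Their definition does not refer to a set of deleted vertices.

\begin{defn}
A \emph{trap} of $Q^n(j)$ is a connected set $T$ with $|T|\ge2j$ such that all but at most $j$ vertices of $T$ make all their choices inside $T$.
\end{defn}

\begin{lem}\label{trap}
\textup{(i)} If $|L|<j$ and $S$ is a component of $Q^n(j)-L$, then there is a trap $T$ with $S\subseteq T\subseteq S\cup L$.

\textup{(ii)} Every trap has at least $(1-o(1))2^j$ vertices, as $j\to\infty$.
\end{lem}

\begin{proof}
(i) Let $T$ consist of $S$ and the choices of its vertices. Then $T$ is connected and $T\subseteq S\cup L$. A vertex $v\in S$ has a choice $w\notin L$, and so $w\in S$. Adjacent vertices of $Q^n$ have no common neighbor, so $v$ and $w$ together choose $2j$ distinct vertices of $T$.

(ii) For a trap of size $t$, Lemma \ref{iso} gives $j(t-j)\le t\log t$, that is, $\log t\ge j-j^2/t$. Since $t\ge2j$, this yields $t\ge2^{j/2}$. Substituting back, $\log t\ge j-j^22^{-j/2}=j-o(1)$.
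\end{proof}

\begin{lem}\label{moment}
Fix $x\in\mathbb R$ and $0<\alpha<1/2$. If $k_0+x\le j\le n-1$, then the expected number of traps of $Q^n(j)$ with at most $2^{\alpha n}$ vertices is at most $2^{(1-2^x+o(1))n}$.
\end{lem}

\begin{proof}
Let $X_t$ be the number of traps of size $t\le2^{\alpha n}$. By Lemma \ref{trap}(ii) we need only consider
\begin{equation}\label{size}
t\ge(1-o(1))2^j\ge(1-o(1))\frac{2^xn}{\log^2n},
\end{equation}
and then $s:=t-j=(1-o(1))t$. A trap $T$ contains $s$ vertices that make all their choices in $T$. By Lemma \ref{count} there are at most $2^n(4n)^t\,2^t$ ways to select $T$ and these vertices. So \eqref{inside} and \eqref{amgm} give
\[
\E X_t\le2^n(8n)^t\Big(\frac{t\log t}{sn}\Big)^{js}\le2^n\bigg[8n\Big(\frac{\log t}n\Big)^{(1-o(1))\log n}\bigg]^t .
\]
The second inequality uses $t/s=1+o(1)$, $\log t\le n/2$ and $j\ge(1-o(1))\log n$.

If $t\le n^2$, the expression in square brackets is $2^{-(1-o(1))\log^2n}$. By \eqref{size} we then have $\E X_t\le2^{(1-2^x+o(1))n}$. If $t>n^2$, the expression is at most $8n\,\alpha^{(1-o(1))\log n}$, which is below $1/2$ because $\alpha<1/2$. Then $\E X_t\le2^{n-t}$. The sum over all $t$ is at most $n^22^{(1-2^x+o(1))n}+2^{n-n^2}$, as required.
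\end{proof}

\begin{proof}[Proof of Theorem \ref{third}, part 2]
We may assume that $\epsilon\le1$. Fix $\alpha$ with
\[
1-2^{\epsilon-1}<\alpha<\tfrac12
\]
(for $\epsilon=1$ one can take $\alpha=1/3$), and put $M=2^{\alpha n-1}$. If $Q^n(k)$ is not $k$-connected, then for some $L$ with $|L|<k$ the graph $Q^n(k)-L$ has a component $S$ with $|S|\le2^{n-1}$. We show that w.h.p.\@ there is no such pair $(S,L)$.

\medskip
\emph{Pairs with $|S|<M$.} By Lemma \ref{trap}(i), such a pair gives a trap of $Q^n(k)$ with at most $M+k\le2^{\alpha n}$ vertices. By Lemma \ref{moment} with $j=k$ and $x=\epsilon$, this has probability at most $2^{(1-2^\epsilon+o(1))n}=o(1)$.

\medskip
\emph{Pairs with $|S|\ge M$.} Let $H=Q^n(k-1)$. Each component of $H$ is a trap of $H$, by Lemma \ref{trap}(i) with no vertices deleted. By Lemma \ref{moment} with $j=k-1$ and $x=\epsilon-1$, the expected number of small components of $H$ is at most $2^{(1-2^{\epsilon-1}+o(1))n}$. This is $o(M/n)$ by the choice of $\alpha$. So w.h.p.\@ $H$ has at most $M/(4n)$ small components. Condition on the choices giving such an $H$.

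Let $|L|<k$. A component of $H-L$ either is a component of $H$ or contains a neighbor of $L$. Hence $H-L$ has at most $M/(4n)+n^2$ small components. Now let every vertex make its $k$th choice, and apply Lemma \ref{sprinkle} with $U=V$. There are at most $2^{n^2}$ sets $L$, so a pair with $|S|\ge M$ exists with probability at most
\[
2^{n^2}\exp\Big(n+n^2+1-\frac M{4n}\Big)=o(1).\qedhere
\]
\end{proof}

\section{Final Remarks}

Every failure probability in Sections 5 and 6 is exponentially small in $n$, uniformly in $k$. Thus w.h.p.\@ Theorem \ref{third} holds for all $k$ simultaneously. Section 6 also uses little about the cube. It applies unchanged to any triangle-free $n$-regular graph on $2^n$ vertices that satisfies the conclusion of Lemma \ref{iso}.

The theorem of \cite{An} leaves the value $k=\lceil k_0\rceil$ undecided whenever $k_0$ is not an integer. Theorem \ref{third} decides it unless $k_0$ lies within $\epsilon$ below that value. We have not determined what happens when $k-k_0$ is positive and tends to zero.

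\end{document}
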